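\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\h}{{\mathscr H}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\boldsymbol m}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\ri}{{\rm i}}
\newcommand{\OL}{{\rm OL}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Range}{\operatorname{Range}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Krein's trace formula and the bilateral shift]
{Krein's trace formula for operator Lipschitz functions and the bilateral shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Aleksandrov and Peller that
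Krein's trace formula for unitary operators holds for all operator Lipschitz
functions. The proof uses no double operator integrals and no factorization of
Schur multipliers. It rests on the fact that every unitary operator, after a
direct summand is added, is close in the trace norm to a bilateral shift.
\end{abstract}

\maketitle

\tableofcontents

\section{\bf Introduction}
\label{intro}

Trace formulae involving a spectral shift function go back to I.M. Lifshits
\cite{Li} and M.G. Krein \cite{Kr1}, who dealt with self-adjoint operators.
For unitary operators Krein proved the following in \cite{Kr2}.
{\it If $U$ and $V$ are unitary and $U-V$ belongs to the trace class $\bS_1$,
then there is a function $\bxi\in L^1(\T)$ such that
\begin{equation}
\label{krein}
\trace\big(f(U)-f(V)\big)=\int_\T f'(\tau)\bxi(\tau)\,d\tau
\end{equation}
for all trigonometric polynomials $f$.} This property defines the
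{\it spectral shift function} $\bxi$ up to an additive constant.

How far can \eqref{krein} be extended? Krein himself allowed $f'$ to be the sum
of any absolutely convergent Fourier series, and V.V. Peller \cite{Pe1} reached
the Besov class $B^1_{\infty,1}(\T)$. The natural limit is the class $\OL(\T)$
of {\it operator Lipschitz functions}. These are the continuous functions $f$
for which there is a constant $L$ such that
\begin{equation}
\label{ol}
\|f(U)-f(V)\|\le L\|U-V\|
\end{equation}
for all unitary $U$ and $V$. For any other $f$ the left-hand side of
\eqref{krein} is undefined for some pair $(U,V)$. We refer to the survey
\cite{AP1} for the theory of this class.

A.B. Aleksandrov and V.V. Peller proved in \cite{AP2} that this limit is
attained: {\it formula \eqref{krein} holds for every $f\in\OL(\T)$.} The
self-adjoint case had been settled shortly before in \cite{Pe2}. The difficulty
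is that trigonometric polynomials are not dense in $\OL(\T)$. Indeed, an
operator Lipschitz function can have a discontinuous derivative \cite{KS}.

Both proofs follow the scheme of M.Sh. Birman and M.Z. Solomyak \cite{BS}. One
joins the two operators by a path, writes the derivative of $f$ along the path
as a double operator integral, computes its trace, and integrates back. In
\cite{AP2} this requires the theorem of \cite{JW} that $f$ is differentiable
everywhere, a Haagerup factorization of the divided difference of $f$ with
continuous factors, a theorem on differentiability in the strong operator
topology, and a formula for the trace of a double operator integral. The later
papers \cite{MNP} and \cite{APZ} follow the same scheme.

The aim of this note is to give a proof that needs none of these tools.
Aleksandrov and Peller deduced from their theorem that
$\trace\big(f(\z U)-f(\z V)\big)$ depends continuously on $\z\in\T$. At the end
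of \S\,4 of the English version of \cite{AP2} they remarked that an independent
proof of this corollary would give back the theorem. We supply such a proof,
and we obtain more: the operator $f(\z U)-f(\z V)$ itself depends continuously
on $\z$ in the trace norm. This is almost obvious if $U$ is a bilateral shift,
because then $\z U$ is unitarily equivalent to $U$. A small trace class
perturbation reduces the general case to this one.

In \S\,\ref{lip} we recall the trace norm version of \eqref{ol}, with a direct
proof. The continuity theorem is proved in \S\,\ref{rot}, and in \S\,\ref{main}
the trace formula is obtained from it by Fej\'er summation. Finally,
\S\,\ref{max} contains, for completeness, a proof of the known fact that the
class $\OL(\T)$ cannot be enlarged.

Apart from Krein's theorem stated above, which defines $\bxi$ and is also used
in \cite{AP2}, we rely only on textbook facts about the spectral theorem, the
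trace class and Fej\'er means.

We write $\m$ for normalized Lebesgue measure on $\T$ and $\|\cdot\|_1$ for the
trace norm. Hilbert spaces are separable, possibly finite-dimensional. This is
no restriction: if $U-V\in\bS_1$, then the smallest subspace that reduces $U$
and $V$ and contains $\Range(U-V)$ is separable, and $U=V$ on its orthogonal
complement. In \S\S\,\ref{lip}--\ref{main}, $L$ denotes the constant in
\eqref{ol}.

\section{\bf The Lipschitz estimate in the trace norm}
\label{lip}

The following estimate is well known, as are the commutator and duality
arguments behind it; see \cite{Pe1} and \cite[Ch.~III]{AP1}. We include a proof
to show that it reduces to linear algebra.

\begin{thm}
\label{s1}
Let $f\in\OL(\T)$, and let $U$ and $V$ be unitary operators with $U-V\in\bS_1$.
Then $f(U)-f(V)\in\bS_1$ and
$$
\|f(U)-f(V)\|_1\le L\|U-V\|_1.
$$
\end{thm}

\begin{proof}
Suppose first that $U$ and $V$ are matrices. For a matrix $X$ put
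$$
D=\begin{pmatrix}V&0\\0&U\end{pmatrix},\qquad
Y=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}.
$$
Apply \eqref{ol} to $D$ and $e^{\ri tY}De^{-\ri tY}$, divide by $|t|$ and let
$t\to0$. We get $\|f(D)Y-Yf(D)\|\le L\|DY-YD\|$. The off-diagonal blocks of
$DY-YD$ are $VX-XU$ and $U(VX-XU)^*V$, and the diagonal blocks vanish. Hence
$$
\|f(V)X-Xf(U)\|\le L\|VX-XU\|.
$$
Multiplying out and using the cyclicity of the trace, we see that
$$
\trace\big((f(U)-f(V))(VX-XU)\big)=\trace\big((U-V)(f(V)X-Xf(U))\big).
$$
Thus $\big|\trace\big((f(U)-f(V))T\big)\big|\le L\|U-V\|_1\|T\|$ whenever
$T=VX-XU$. If $U$ and $V$ have no common eigenvalue, then every matrix $T$ has
this form, and the estimate follows by duality. If they have one, replace $V$
by $\z V$ and let $\z\to1$.

In the general case put $W=VU^*$. Since $W-I\in\bS_1$, the operator $W$ has an
orthonormal basis of eigenvectors. Let $W_n$ be obtained from $W$ by replacing
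all but the first $n$ eigenvalues by $1$. Choose unitary operators $U_n$ with
finite spectra such that $\|U_n-U\|\to0$. The subspaces $U_n^k\Range(W_n-I)$,
$k\in\Z$, span a finite-dimensional space. It reduces $U_n$ and $W_n$, and
$W_n=I$ on its orthogonal complement. By the matrix case,
$$
\|f(U_n)-f(W_nU_n)\|_1\le L\|W_n-I\|_1\le L\|W-I\|_1=L\|U-V\|_1.
$$
By \eqref{ol}, $f(U_n)-f(W_nU_n)\to f(U)-f(V)$ in the operator norm. It remains
to recall that closed balls of $\bS_1$ are closed in that norm.
\end{proof}

\section{\bf Continuity under rotations}
\label{rot}

This section contains the key step of the proof.

\begin{thm}
\label{cont}
Let $f\in\OL(\T)$, and let $U$ and $V$ be unitary operators with $U-V\in\bS_1$.
Then
$$
\Phi(\z)\df f(\z U)-f(\z V)
$$
is a continuous function from $\T$ to $\bS_1$.
\end{thm}

By a {\it bilateral shift} we mean an operator unitarily equivalent to
multiplication by the independent variable on a direct sum of copies of
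$L^2(\T,\m)$. We need one lemma.

\begin{lem}
\label{shift}
For every unitary operator $U$ and every $\e>0$ there exist a unitary operator
$Z$ and a bilateral shift $S$ such that $\|(U\oplus Z)-S\|_1<\e$.
\end{lem}

The lemma is in the spirit of the work of R.W. Carey and J.D. Pincus \cite{CP}
on unitary equivalence modulo the trace class. The operator $N$ below is a
Sch\"affer dilation \cite{Sch} of a contraction close to $U$, and its absolute
continuity is a special case of a theorem of B. Sz.-Nagy and C. Foia\c s
\cite[Ch.~II, Th.~6.4]{SNF}. That theorem was used in \cite{MNP} for another
purpose, to prove that the spectral shift measure is absolutely continuous. The
case we need can be checked by hand.

\begin{proof}
Let $\{e_j\}$ be an orthonormal basis of the space $\h$ on which $U$ acts. Let
$\K$ be a space with an orthonormal basis $\{e_{j,k}\}$, where $j$ runs over the
same set and $k\in\Z$, and put $S_0e_{j,k}=e_{j,k+1}$. Choose
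$\theta_j\in(0,\pi/2)$ with $2\sum_j\theta_j<\e$. Let $G$ be the unitary
operator on $\h\oplus\K$ that rotates the plane spanned by $e_{j,0}$ and $e_j$
through the angle $\theta_j$, for each $j$, and fixes all $e_{j,k}$ with
$k\ne0$. Put $N\df G(U\oplus S_0)$. Then
$$
\|(U\oplus S_0)-N\|_1=\|I-G\|_1\le2\sum_j\theta_j<\e
$$
and
\begin{equation}
\label{N}
Ne_{j,k}=e_{j,k+1}\quad(k\ne-1),\qquad
Ne_{j,-1}=(\cos\theta_j)e_{j,0}+(\sin\theta_j)e_j.
\end{equation}

Let $\mathscr A$ be the absolutely continuous subspace of $N$, that is, the
closed reducing subspace formed by the vectors whose spectral measures are
absolutely continuous. For $n\ge1$ we have $N^ne_{j,k}=e_{j,k+n}$ if $k\ge0$,
and $N^{-n}e_{j,k}=e_{j,k-n}$ if $k<0$. In either case
$(N^ne_{j,k},e_{j,k})=0$ for all $n\ne0$, so the spectral measure of $e_{j,k}$
is $\m$. Thus all the $e_{j,k}$ lie in $\mathscr A$. Since $\sin\theta_j\ne0$,
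the second equality in \eqref{N} shows that all the $e_j$ lie in $\mathscr A$
as well. Hence $\mathscr A=\h\oplus\K$.

By the spectral theorem, $N$ is therefore unitarily equivalent to
multiplication by the independent variable on $\bigoplus_iL^2(\Delta_i,\m)$ for
some Borel sets $\Delta_i\subset\T$. Let $N'$ be the same multiplication on
$\bigoplus_iL^2(\T\setminus\Delta_i,\m)$. Then $S\df N\oplus N'$ is a bilateral
shift, and we can take $Z\df S_0\oplus N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Suppose first that $U$ is a bilateral shift, $(Ug)(\tau)=\tau g(\tau)$. The
rotations $(R_\z g)(\tau)\df g(\z\tau)$ form a strongly continuous unitary
group, and $R_\z UR_\z^*=\z U$. Note that the map
$(\z,T)\mapsto R_\z TR_\z^*$ is continuous from $\T\times\bS_1$ to $\bS_1$.
Indeed, it is a linear isometry in $T$, it is continuous in $\z$ if $T$ has rank
one, and such operators span a dense subspace of $\bS_1$. Consequently, the
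unitary operators
$$
V_\z\df\z R_\z^*VR_\z=U+\z R_\z^*(V-U)R_\z
$$
differ from $U$ by a continuous $\bS_1$-valued function of $\z$. By Theorem
\ref{s1}, $f(U)-f(V_\z)$ is also a continuous $\bS_1$-valued function of $\z$.
Hence so is
$$
\Phi(\z)=R_\z\big(f(U)-f(V_\z)\big)R_\z^*.
$$

Now let $U$ be arbitrary. Given $\e>0$, take $Z$ and $S$ from Lemma
\ref{shift}. Then $S-(V\oplus Z)\in\bS_1$, so the function
$$
\Psi(\z)\df f(\z S)-f\big(\z(V\oplus Z)\big)
$$
is continuous in $\bS_1$ by the case just treated. By Theorem \ref{s1},
$$
\|(\Phi(\z)\oplus0)-\Psi(\z)\|_1
=\big\|f\big(\z(U\oplus Z)\big)-f(\z S)\big\|_1\le L\e,\qquad\z\in\T.
$$
Therefore $\limsup_{\z\to\z_0}\|\Phi(\z)-\Phi(\z_0)\|_1\le2L\e$ for every
$\z_0\in\T$. Since $\e$ is arbitrary, $\Phi$ is continuous.
\end{proof}

\section{\bf The trace formula for operator Lipschitz functions}
\label{main}

We can now prove the theorem of Aleksandrov and Peller \cite[Th.~4.1]{AP2}.
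Applied to scalars, \eqref{ol} says that $f$ is a Lipschitz function. So $f'$
exists almost everywhere, $|f'|\le L$, and the integral in \eqref{krein} makes
sense.

\begin{thm}
\label{tf}
Let $U$ and $V$ be unitary operators with $U-V\in\bS_1$, and let $\bxi$ be their
spectral shift function. Then for every $f\in\OL(\T)$ we have
$f(U)-f(V)\in\bS_1$ and
$$
\trace\big(f(U)-f(V)\big)=\int_\T f'(\tau)\bxi(\tau)\,d\tau.
$$
\end{thm}

\begin{proof}
Let $K_n$ be the Fej\'er kernels. The Fej\'er means
$$
f_n(\tau)\df\int_\T f(\z\tau)K_n(\z)\,d\m(\z)
$$
are trigonometric polynomials, and
$$
f_n(U)-f_n(V)=\int_\T\Phi(\z)K_n(\z)\,d\m(\z).
$$
By Theorem \ref{cont}, this Riemann integral converges in $\bS_1$, so we may
take the trace under the integral sign. Krein's formula for $f_n$ becomes
$$
\int_\T\big(\trace\Phi(\z)\big)K_n(\z)\,d\m(\z)
=\int_\T f_n'(\tau)\bxi(\tau)\,d\tau.
$$
Let $n\to\infty$. Since $\trace\Phi$ is continuous, the left-hand side tends to
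$\trace\Phi(1)=\trace\big(f(U)-f(V)\big)$. The functions $\tau f_n'(\tau)$ are
the Fej\'er means of the bounded function $\tau f'(\tau)$, so $|f_n'|\le L$ and
$f_n'\to f'$ almost everywhere. By dominated convergence, the right-hand side
tends to $\int_\T f'(\tau)\bxi(\tau)\,d\tau$.
\end{proof}

The same argument shows that $f_n(U)-f_n(V)\to f(U)-f(V)$ in the trace norm,
although $f_n$ need not converge to $f$ even in the Lipschitz seminorm.

\section{\bf Maximality of the class of operator Lipschitz functions}
\label{max}

The converse of Theorem \ref{tf} is known and is quoted without proof in
\cite{AP2}. It has not been used above. We record the standard argument
(cf. \cite[Th.~3.6.5]{AP1}), so that the description of the admissible
functions is proved here in both directions.

\begin{thm}
Let $f$ be a continuous function on $\T$ such that $f(U)-f(V)\in\bS_1$ for all
unitary $U$ and $V$ with $U-V\in\bS_1$. Then $f\in\OL(\T)$.
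\end{thm}

\begin{proof}
For unitary matrices $U\ne V$ put $\rho(U,V)=\|f(U)-f(V)\|_1/\|U-V\|_1$. Write
$V=e^{\ri A}U$ with $A=A^*$ and $\|A\|\le\pi$, so that
$\|A\|_1\le\frac\pi2\|U-V\|_1$. Consecutive matrices in the chain
$e^{\ri jA/k}U$, $0\le j\le k$, are at distance at most $\|A\|_1/k$ in $\bS_1$,
and for some consecutive pair $\rho$ is at least $\frac2\pi\rho(U,V)$. So if
$\rho$ were unbounded, there would be pairs with $\rho(U_n,V_n)\ge2^n$ and
$\|U_n-V_n\|_1\le2^{-n}$. Replacing each pair by a direct sum of its copies, we
could arrange that $2^{-n}\le\|U_n-V_n\|_1\le2^{1-n}$. Then $\bigoplus U_n$ and
$\bigoplus V_n$ would violate the hypothesis. Thus $\rho\le C$ for some $C$.

The matrix part of the proof of Theorem \ref{s1}, with the two norms
interchanged, now gives $\|f(U)-f(V)\|\le2C\|U-V\|$ for matrices. The factor $2$
comes from the equality $\|DY-YD\|_1=2\|VX-XU\|_1$.

For arbitrary unitary operators write $U=e^{\ri B}$ and $V=e^{\ri A}U$ with
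self-adjoint $A$ and $B$ of norm at most $\pi$. Take finite rank orthogonal
projections $P_n\uparrow I$ and put $U_n=e^{\ri P_nBP_n}$ and
$V_n=e^{\ri P_nAP_n}U_n$. Then
$$
\|f(U_n)-f(V_n)\|\le2C\|U_n-V_n\|\le2C\|U-V\|.
$$
Since $f(U_n)-f(V_n)\to f(U)-f(V)$ strongly, \eqref{ol} holds with $L=2C$.
\end{proof}

\end{document}
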